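\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nc}{\newcommand}
\nc{\DS}{\operatorname{DS}}
\nc{\rank}{\operatorname{rank}}
\nc{\corank}{\operatorname{corank}}
\nc{\arc}{\operatorname{arc}}
\nc{\zero}{\operatorname{zero}}
\nc{\atyp}{\operatorname{atyp}}
\nc{\wt}{\operatorname{wt}}
\nc{\pr}{\operatorname{pr}}
\nc{\ch}{\operatorname{ch}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}}
\nc{\Ker}{\operatorname{Ker}}
\nc{\Ind}{\operatorname{Ind}}
\nc{\str}{\operatorname{str}}
\nc{\tr}{\operatorname{tr}}
\nc{\kl}{\operatorname{kl}}
\nc{\Out}{\operatorname{Out}}
\nc{\Han}{\operatorname{Han}}
\nc{\last}{\operatorname{end}}
\nc{\htt}{\operatorname{ht}}
\nc{\fg}{\mathfrak g}
\nc{\fq}{\mathfrak q}
\nc{\fa}{\mathfrak a}
\nc{\CC}{\mathbb C}
\nc{\NN}{\mathbb N}
\nc{\bA}{\mathbb A}
\nc{\bB}{\mathbb B}
\nc{\cC}{\mathcal C}
\nc{\cE}{\mathcal E}
\nc{\cL}{\mathcal L}
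\nc{\cS}{\mathcal S}
\nc{\sF}{\mathsf F}
\nc{\sG}{\mathsf G}
\nc{\sT}{\mathsf T}
\nc{\sH}{\mathsf H}
\nc{\sm}{\mathsf m}
\nc{\sy}{\mathsf y}
\nc{\bd}{\mathbf d}

\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{\par}

\begin{document}

\title[$\DS$-functor and Kazhdan--Lusztig polynomials]{The Duflo--Serganova functor for the queer supergroup and Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the composition factors of $\DS_x(L)$ for every simple module $L$ over the queer supergroup $Q(n)$ and every odd $x$ with $[x,x]$ semisimple. Each non-zero multiplicity is the product of a power of $2$, a hook quotient and values at $1$ of Grassmannian Kazhdan--Lusztig polynomials. The polynomials which occur are determined by the Hurwitz determinants of $x$. The proof rests on a Pieri rule for tensor products of simple modules.
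\end{abstract}

\maketitle

\section{Introduction}
Let $x$ be an odd element of a complex Lie superalgebra $\fg$ and assume that $x^2:=\frac12[x,x]$ acts semisimply on $\fg$ and on a $\fg$-module $N$. Then $x$ is a differential on the kernel of $x^2$ in $N$, and its cohomology $\DS_x(N)$ is a module over $\fg_x:=\DS_x(\fg)$. This is the Duflo--Serganova functor \cite{DS}, \cite{GHSS}. For $\fg=\fq_n$ such an element is given by an $n\times n$ matrix $B$ whose square is semisimple. If $B=B_{ss}+B_{nil}$ is the Jordan decomposition, one sets $\rank x:=\rank B_{nil}+\frac12\rank B_{ss}$; then $\fg_x\cong\fq_{n-2\rank x}$.

\subsection{Previous results}
The image of a simple finite-dimensional module under $\DS_x$ was found in \cite{HW} for $\mathfrak{gl}(m|n)$, in \cite{GH} for $\mathfrak{osp}(m|2n)$ and in \cite{G} for the exceptional superalgebras. In these cases the answer depends on $x$ only through its rank, and it is obtained by iterating the case of rank one. For $\mathfrak p_n$ see \cite{EAS}.

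The queer case was taken up by Gorelik and Sherman \cite{GS}. They reduced the multiplicities $[\DS_xL(\lambda):L(\nu)]$ to the dimensions of $\DS_xL$ for $\rank x=n/2$, and computed them when $\rank x\le1$ and when $B$ is an idempotent. They also showed that the rank no longer determines the answer. They left the elements of higher rank as a central open problem and predicted that the answer is governed by the zero sets of some symmetric functions of the eigenvalues of $B$, see \cite[1.11]{GS}.

We solve this problem for all $x$ and all integral weights, that is, for all simple modules over the supergroup $Q(n)$. Three definitions are needed to state the result.

\subsection{Arc diagrams}\label{introarc}
We use the diagrams of \cite{GS}. A dominant integral weight is {\em core-free} if it has the form
$$(\mu_1,\dots,\mu_\ell,0,\dots,0,-\mu_\ell,\dots,-\mu_1),\qquad \mu_1>\dots>\mu_\ell>0.$$
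We view $\mu$ as a set and write $L_n[\mu]$ for the corresponding simple $\fq_n$-module. Put a symbol $\times$ at each position $\mu_i$ of $\NN$. Going from right to left, join each $\times$ by a {\em full arc} to the nearest unused empty position on its right. Then join $0$ by {\em half arcs} to the first $n-2\ell$ unused positive positions. The remaining positive positions are called {\em free}.

The diagram of an arbitrary dominant weight also contains core symbols, which are skipped by the arcs, see \ref{diagrams}. We write $\nu\subset\lambda$ if the two diagrams have the same core symbols and each arc of $\nu$ is an arc of $\lambda$. In this case $\lambda/\nu$ denotes the core-free weight whose diagram remains when the core symbols and the arcs of $\nu$, with their ends, are cut out of the diagram of $\lambda$.

\subsection{The walls of $x$}\label{walls}
Let $\zeta_1,\zeta_2,\dots$ be the non-zero eigenvalues of $B$ and let $e_i$ be the elementary symmetric functions of $\zeta_1^{-1},\zeta_2^{-1},\dots$. Consider the Hurwitz determinants
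$$\tau_0(x):=1,\qquad \tau_j(x):=\det(e_{2p-q})_{1\le p,q\le j}.$$
We call $j\ge1$ a {\em wall} of $x$ if $\tau_{j-1}(x)\tau_j(x)\ne0$. We denote the walls by $n_1<\dots<n_t$ and set $n_0:=0$, $n_{t+1}:=\infty$. The number $n_t$ counts the non-zero eigenvalues which remain after cancelling pairs $\{\zeta,-\zeta\}$, see \ref{reduced}.

By the Routh--Hurwitz theory \cite[Ch.~XV]{Ga}, the differences $n_i-n_{i-1}$ are the degrees of the successive quotients in Euclid's algorithm for the even and odd parts of $\prod_i(u+\zeta_i^{-1})$. We will not use this description.

\subsection{Kazhdan--Lusztig numbers}\label{kldef}
A {\em tree} is a full arc together with the arcs below it, and a {\em forest} is a sequence of trees. The trees of a diagram are those of its outermost full arcs. Let $\sF$ be a forest with $|\sF|$ arcs. For a minimal arc $\gamma$ let $l(\gamma)$, $r(\gamma)$ be the numbers of arcs of $\sF$ lying entirely to the left, respectively to the right, of $\gamma$. Denote by $\kl(\sF;p,q)$ the number of ways to label the arcs of $\sF$ by non-negative integers so that
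\begin{itemize}
\item the label of an arc is at least the label of any arc above it;
\item the label of a minimal arc $\gamma$ is at most $\min(p+l(\gamma),q+r(\gamma))$.
\end{itemize}
We allow $q=\infty$. We set $\kl(\emptyset;p,q)=1$ for $p,q\ge0$, and $\kl(\sF;p,q)=0$ if $p$ or $q$ is negative.

By the rule of Lascoux and Sch\"utzenberger (\cite{LS}, see also \cite[\S5]{BSt}), $\kl(\sF;p,q)$ is the value at $1$ of the Kazhdan--Lusztig polynomial attached to the binary words $\circ^p\,\sF\times^q$ and $\times^{q+|\sF|}\circ^{p+|\sF|}$. In other words, it is the dimension of a stalk of the intersection cohomology sheaf of a Schubert variety in a Grassmannian.

If a tree $\sT$ of a diagram has ends $a<b$ with $n_{i-1}<a<b<n_i$, we set
$$\kl_x(\sT):=\kl\Bigl(\sT;\Bigl\lfloor\frac{a-n_{i-1}-1}2\Bigr\rfloor,\Bigl\lfloor\frac{n_i-b-1}2\Bigr\rfloor\Bigr).$$

\subsection{}
\begin{thm}{main}
Let $x\in(\fq_n)_{\bar1}$ have semisimple square and rank $s$. Let $\lambda$ and $\nu$ be dominant integral weights of $\fq_n$ and $\fq_{n-2s}$. Then $L(\nu)$ occurs in $\DS_xL(\lambda)$ if and only if $\nu\subset\lambda$ and each wall of $x$ is the end of a half arc of $\lambda/\nu$. In this case
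\begin{equation}\label{formula}
[\DS_xL(\lambda):L(\nu)]=2^{\ell}\cdot\frac{(\#\Out)!}{\prod_{\gamma\in\Out}|\gamma|}\cdot\prod_{\sT}\kl_x(\sT),
\end{equation}
where the following notation refers to the diagram of $\lambda/\nu$:
\begin{itemize}
\item $\ell$ is the number of full arcs;
\item $\sT$ runs over the trees to the left of $n_t$;
\item $\Out$ consists of the full arcs to the right of $n_t$ and of the second, fourth, \dots\ among the half arcs ending to the right of $n_t$;
\item $|\gamma|$ is the number of arcs in $\Out$ which are equal to $\gamma$ or lie below $\gamma$.
\end{itemize}
\end{thm}

Here and below, multiplicities are counted up to the parity change $\Pi$.

\subsection{Examples}
Let $\rank x=n/2$, so that $\DS_xL$ is just a superspace.
\begin{enumerate}
\item If $B$ is generic, then the walls are $1,\dots,n$ and $\DS_x$ kills all non-trivial simple modules.
\item The module $L_n[1]=\mathfrak{psq}_n$ survives if and only if $\sum\zeta_i^{-1}=0$, and then its image has dimension $2$. This agrees with \cite[3.2]{GS}.
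\item Let $n$ be odd and let the eigenvalues of $B$ be the $n$th roots of unity. The only wall is $n$. For $n=7$ the dimensions of $\DS_xL_7[j]$, $j=1,\dots,5$, are $2,2,4,2,2$. For $n=9$ one has $\dim\DS_xL_9[4,3]=12$.
\item If $B$ and $-B$ have the same spectrum, then there are no walls. The right-hand side of (\ref{formula}) is then $2^\ell$ times a forest hook quotient, like the one found for $\mathfrak{gl}(m|n)$ in \cite{HW}.
\end{enumerate}

\subsection{Consequences}
The elements of a given rank form infinitely many orbits, but the multiplicities depend only on the finite set of walls. Thus the symmetric functions predicted in \cite{GS} are the Hurwitz determinants. The theorem also shows that for each integral $\lambda$ there is an element $x$ of rank $\atyp\lambda$ with $\DS_xL(\lambda)\ne0$, see Corollary~\ref{KW}. This form of the Kac--Wakimoto conjecture was asked for in \cite[1.12]{GS}; for the Kac--Moody case see \cite{S}.

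\subsection{Methods}
In the Kac--Moody case one controls the cancellations in $\DS_x$ by parity. This is impossible here, because a non-trivial simple $\fq_n$-module has superdimension zero. We use the tensor structure instead. The main step is a Pieri rule (Theorem~\ref{pieri}): for $j<\min\mu$ and large $n$, the principal block component of $L_n[j]\otimes L_n[\mu]$ is an explicit semisimple module, modulo the tensor ideal generated by the standard module. This rule matches a recursion for the numbers $\kl$, and so it reduces the problem to the modules $L_n[j]$.

We represent $L_n[j]$ by a complex of mixed tensors, built with the Howe dual algebra $\fq_2$. The functor $\DS_x$ turns this complex into a Hankel matrix, which is the source of the Hurwitz determinants. To prove the Pieri rule we tensor the complex with $L_n[\mu]$ and split the $\fq_2$-action into two commuting actions by parabolic induction. A sign operator then shows that one of the two actions contributes nothing to $\DS_x$.

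The splitting is similar in spirit to the comultiplication of Heisenberg categories in \cite{BSW}. The use of the signs of Jucys--Murphy eigenvalues comes from Brundan and Davidson \cite{BD}. From earlier work we need Brundan's decomposition numbers \cite{Br} and the results of \cite{GS} listed in \ref{GSfacts}.

\subsection{Scope}
We determine composition factors only. We do not treat the $\fq_n$-modules with half-integral weights, which are not $Q(n)$-modules. They are killed by $\DS_x$ whenever $x^2\ne0$, see \cite[3.4.1]{GS}.

\subsection{Index of frequently used notation}\mbox{}

\begin{center}
\begin{tabular}{lcl}
$L_n[\mu]$, $\lambda/\nu$ && \ref{introarc}\\
$\tau_j$, $n_i$ && \ref{walls}\\
$\kl(\sF;p,q)$, $\kl_x$ && \ref{kldef}, \ref{stableformula}\\
$y$, $y_z$, $x_{red}$ && \ref{reduced}\\
$\wt$, $\pr_0$, $E_s$, $F_s$, $X$ && \ref{transl}, \ref{JM}\\
$\theta_s(\lambda)$, $\Theta_b(\mu)$, $Y_j(\mu)$ && \ref{theta}, \ref{Theta}\\
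$\last(\mu)$, $\bd_x(\mu)$ && \ref{stable}\\
$\fa$, $A$, $J_b$, $\cC_j$ && \ref{amod}, \ref{complex}
\end{tabular}
\end{center}

\section{Preliminaries}
We work over $\CC$. The superalgebra $\fg=\fq_n$ consists of the matrices $T_{A,B}=\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ in $\mathfrak{gl}(n|n)$, and $V=\CC^{n|n}$ is its standard module. By a $\fg$-module we mean a finite-dimensional $Q(n)$-module, and all weights are integral. Homomorphisms may be odd. We do not distinguish between $N$ and $\Pi N$, so the class $[N]$ in the Grothendieck group is determined by the character of $N$.

\subsection{Diagrams}\label{diagrams}
A weight $\lambda$ is dominant if its coordinates decrease and only $0$ is repeated. Let $\zero(\lambda)$ be the number of zero coordinates. At a position $a>0$ the diagram of $\lambda$ has $\times$ if both $a$ and $-a$ are coordinates, $>$ if only $a$ is, $<$ if only $-a$ is, and $\circ$ otherwise. The symbols $>$ and $<$ are the {\em core symbols}. The arcs are drawn as in \ref{introarc}, skipping the core symbols, with $\zero(\lambda)$ half arcs. We write $\arc(a;b)$ for an arc with ends $a<b$. An arc is {\em maximal} if no arc lies above it. The atypicality $\atyp\lambda$ is the number of full arcs plus $\frac12\zero(\lambda)$.

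\subsection{Reduced elements}\label{reduced}
We say that $x\in\fq_n$ has {\em maximal rank} if $\rank x=n/2$. For $z\in\CC$ set
$$y_z:=T_{0,E_{12}+zE_{21}}\in\fq_2,\qquad y:=y_0.$$
An element of maximal rank is {\em reduced} if $B$ is diagonal and $\zeta+\zeta'\ne0$ for all its eigenvalues $\zeta,\zeta'$. Each $x$ of maximal rank is conjugate to a block sum
$$x_{red}+y_{z_1}+\dots+y_{z_k}\in\fq_m\times\fq_2\times\dots\times\fq_2,$$
where $x_{red}$ is reduced and $m=0$ is allowed.

By the Jacobi--Trudi formula, $\tau_j$ is the Schur function of the partition $(j,j-1,\dots,1)$. It coincides with the Schur $P$-function of this partition \cite[III.8]{M}, so it is a polynomial in the odd power sums. Hence $x$ and $x_{red}$ have the same walls. For $x_{red}$ one has
$$\tau_{m-1}=\prod_{i<k}(\zeta_i^{-1}+\zeta_k^{-1}),\qquad \tau_m=\tau_{m-1}\prod_i\zeta_i^{-1},\qquad \tau_j=0\ \text{ for }j>m.$$
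Therefore $n_t=m$.

\subsection{Results of Gorelik and Sherman}\label{GSfacts}
We use the following facts from \cite[Sections 3 and 5]{GS}.
\begin{enumerate}
\item[(GS1)] Let $\rank x=s$. The multiplicity $[\DS_xL(\lambda):L(\nu)]$ is zero unless $\nu\subset\lambda$. If $\nu\subset\lambda$, it equals $\dim\DS_xL(\lambda/\nu)$, where $x$ is viewed as an element of maximal rank in $\fq_{2s}$.
\item[(GS2)] Grade $\DS_y$ by the eigenvalues of $T_{E_{11},0}$. The composition factors of $\DS_yL(\lambda)$ are as follows. The removal of a maximal full arc gives a factor which occurs twice, once in a positive and once in a negative degree. If $\zero(\lambda)\ge2$, the removal of the two outermost half arcs gives a factor which occurs once, in degree zero.
\item[(GS3)] If $x$ has maximal rank, then $\DS_x$ kills $V$ and every simple module whose highest weight is not core-free. If $B$ is the identity matrix, then $\DS_x$ kills every non-trivial simple module (this rests on \cite{Ch}).
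\end{enumerate}

\subsection{Translation functors}\label{transl}
Let $\delta_1,\delta_2,\dots$ be a basis of a free abelian group; put $\delta_0=0$, $\delta_{-a}=-\delta_a$ and $\alpha_s=\delta_{s+1}-\delta_s$ for $s\ge0$. The central characters are parametrized by $\wt\lambda:=\sum_i\delta_{\lambda_i}$, see \cite[\S4]{Br}. We call the corresponding components of a module its {\em blocks}. The principal block has $\wt=0$ and consists of the core-free weights; $\pr_0$ is the projection to it.

One has $N\otimes V=\bigoplus_{s\ge0}F_sN$ and $N\otimes V^*=\bigoplus_{s\ge0}E_sN$, where $F_s$ adds $\alpha_s$ to $\wt$ and $E_s$ subtracts it. The functors $E_s,F_s$ are exact and biadjoint, and $(F_sN)^*\cong E_s(N^*)$. We need the following cases of \cite[Lemma 4.38]{Br}, which are recalled in \cite[6.3]{GS}.
\begin{enumerate}
\item[(T1)] Assume that there is no core symbol at $s$ or $s+1$. Then $F_sL(\lambda)=0$ unless $\lambda$ has the arc $\arc(s;s+1)$. If it does, $F_sL(\lambda)$ is a direct sum of copies of $L(\lambda')$, where $\lambda'$ is obtained by removing this arc, putting $>$ at $s+1$ and, for $s>0$, putting $<$ at $s$. For core-free $\lambda$ there are two copies if $s>0$ and one copy if $s=0$.
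\item[(T2)] If $s>0$ and the symbols at $s,s+1$ are $>\circ$ or $\circ<$, then $F_sL(\lambda)$ is the direct sum of two copies of the simple module in which these symbols are interchanged.
\end{enumerate}
The same statements hold for $E_s$, with the roles of $<$ and $>$ exchanged.

\subsection{The operator $X$}\label{JM}
Let $c=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ be the odd automorphism of $V$; on $V^*$ we denote by $c$ the negative of its transpose. The odd tensor
$$\Omega=\sum_{i,k}\bigl(T_{E_{ik},0}\otimes T_{0,E_{ki}}-T_{0,E_{ik}}\otimes T_{E_{ki},0}\bigr)$$
is $\fg$-invariant. Thus $X:=\Omega\circ(1\otimes c)$ is a natural even endomorphism of $N\otimes V$ and of $N\otimes V^*$. The only eigenvalue of $X^2$ on $F_sN$ and on $E_sN$ is $s(s+1)$; this is read off from the Verma flag of the tensor product of a Verma module with $V$ or $V^*$, see \cite{HKS}, \cite{BD}.

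Consider the tensor product of $N$ with several factors $V$ or $V^*$, which we call {\em strands}. Let $c_k$ be the operator $c$ on the $k$th strand. Let $\Omega_k$ and $X_k$ be the operators $\Omega$ and $X$ acting between the $k$th strand and everything which precedes it. The operators $X_k$ commute with each other. The operator $X_k$ anticommutes with $c_k$ and commutes with $c_i$ for $i\ne k$. If the strands $k$ and $k+1$ are both $V$ or both $V^*$, their flip $s_k$ satisfies the affine Sergeev relation \cite{HKS}
\begin{equation}\label{sergeev}
s_kX_k-X_{k+1}s_k\in\CC+\CC\, c_kc_{k+1}.
\end{equation}

\section{Arc diagrams and translation functors}

\subsection{Euler characters}\label{euler}
For a dominant weight $\pi$ let $P_\pi$ be the Hall--Littlewood Laurent polynomial at $t=-1$ and let $\cE(\pi):=2^{\lceil(n-\zero(\pi))/2\rceil}P_\pi$. These characters form a basis of the Grothendieck group which is unitriangular with respect to the basis $[L(\pi)]$. The weights of $\cE(\pi)$ and of $L(\pi)$ lie in the convex hull of $S_n\pi$.

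By the Pieri formula \cite[III.3]{M} one has $E_sP_\pi=2\sum P_{\pi'}$. Here $\pi'$ runs over the dominant weights obtained by lowering one coordinate of $\pi$ from $s+1$ to $s$ or from $-s$ to $-s-1$; the term in which $1$ becomes $0$ is omitted if $\zero(\pi')$ is even. The formula for $F_s$ is dual to this one. Since only the positions $s$ and $s+1$ are involved, {\em translation functors whose indices differ by at least $2$ commute on the Grothendieck group}.

Let $\xi^\pi$ be the product of variables $\xi_a$ over the positions $a$ of the symbols $\times$ in $\pi$. Mark the second, fourth, \dots\ half arc of $\nu$, counting from the outermost one. The Main Theorem of \cite{Br} says that, for $\pi,\nu$ in the same block, the coefficient of $[L(\nu)]$ in $\cE(\pi)$ equals the coefficient of $\xi^\pi$ in
$$U_\nu:=\prod_{\text{full }\arc(a;b)}(\xi_a+\xi_b)\prod_{\text{marked }\arc(0;b)}(1+2\xi_b).$$

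We draw a vertical ray at each free position. For $s>0$, to {\em cap} a diagram at $s$ means to connect the two curves which end at $s$ and $s+1$. A {\em loop} is a closed curve or a curve with both ends at $0$.

\subsection{}
\begin{lem}{theta}
Let $\lambda$ be a core-free weight with the arc $\arc(s;s+1)$ and let $\lambda'$ be as in {\rm(T1)}. Then $E_sL(\lambda')=\theta_s(\lambda)\oplus\Pi\theta_s(\lambda)$, where the module $\theta_s(\lambda)$ has the following properties.
\begin{enumerate}
\item[(i)] Its top and its socle are both $L(\lambda)$.
\item[(ii)] A subquotient is semisimple if all its composition factors have multiplicity one in $\theta_s(\lambda)$.
\item[(iii)] Let $s>0$. The multiplicity $[\theta_s(\lambda):L(\nu)]$ is $1$ if capping $\nu$ at $s$ gives the curves of $\lambda'$, it is $2$ if capping gives these curves and a loop, and it is $0$ otherwise.
\item[(iv)] If $s=0$, $L(\lambda)=L_n[\mu]$ and $\zero(\lambda)\ge2$, then $[\theta_0(\lambda)]=2[L_n[\mu]]+[L_n[\mu\cup\{1\}]]$.
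\end{enumerate}
\end{lem}
\begin{proof}
The odd automorphism $c$ of $E_sL(\lambda')$ anticommutes with an even involution. For $s>0$ this involution is the sign of $X$. For $s=0$ it is a multiple of the product of $c$ with the odd automorphism of $L(\lambda')$. This gives the splitting. By adjunction and (T1), the spaces of homomorphisms between $E_sL(\lambda')$ and $L(\nu)$, in either direction, have dimension $2$ for $\nu=\lambda$ and vanish otherwise. This proves (i).

The contravariant duality preserves simple modules and commutes with $E_s$, so $\theta_s(\lambda)$ is self-dual. For a factor $L$ of multiplicity one let $N_L$ be the smallest submodule in which $L$ occurs. A non-split subquotient with top $L$ and socle $L'$ gives $N_{L'}\subsetneq N_L$, and its dual gives the opposite inclusion. This proves (ii).

Let $s>0$ and let $\pi$ be in the block of $\lambda'$. Then $\frac12E_s\cE(\pi)$ is the sum of the two Euler characters in which $<>$ is replaced by $\times\circ$ and by $\circ\times$. Hence $[\theta_s(\lambda):L(\nu)]$ is computed as follows: take the part of $U_\nu$ which has total degree one in $\xi_s,\xi_{s+1}$, put $\xi_s=\xi_{s+1}=1$, expand the result in the polynomials $U$, and take the coefficient of $U_{\lambda'}$.

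If $s$ and $s+1$ are joined by an arc, the factor $\xi_s+\xi_{s+1}$ becomes $2$. If they are ends of two half arcs, exactly one of these is marked and we again get $2$. Suppose that one of the two positions is joined by a full arc to a third position $a$. The other position contributes a factor $\xi_b+\xi$, $1+2\xi$ or $1$, where $\xi$ is its variable. The operation gives this factor with $\xi$ replaced by $\xi_a$, in accordance with capping. In the remaining cases one position is free and the other is free or is the end of the outermost half arc, which is unmarked; the result is $0$. This proves (iii).

For $s=0$ the corresponding operation takes the coefficient of $\xi_1$ and, if $n$ is odd, adds twice the part which does not contain $\xi_1$. A half arc ending at $1$ is marked exactly when $n$ is even, so it gives the factor $2$ in both cases. A full arc $\arc(1;b)$ gives the factor of an innermost half arc $\arc(0;b)$. A free position $1$ occurs only for even $n$ and gives $0$. This proves (iv).
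\end{proof}

\subsection{The modules $\Theta_b(\mu)$}\label{Theta}
Let $j\ge1$ and let $\mu$ be a finite, possibly empty, set of integers greater than $j$. In the diagram of $\mu\cup\{j\}$ let $\sF=\sT_1\cdots\sT_k$ be the forest below the arc which starts at $j$, and let $a_i$ be the left end of $\sT_i$. Set
$$Y_j(\mu):=\bigl\{\mu\cup\{j\}\bigr\}\cup\bigl\{(\mu\setminus\{a_i\})\cup\{j-1,j\}\ \big|\ 1\le i\le k\bigr\},$$
where the second family is omitted for $j=1$. Note that $k=0$ unless $j+1\in\mu$.

Assume that $n\ge2\#\mu+j+1$. Let $\Theta_1(\mu)$ be the module $\theta_0$ attached to $L_n[\mu]$. For $2\le b\le j$ let $\Theta_b(\mu)$ be the module $\theta_{b-1}$ attached to $L_n[\mu\cup\{b-1\}]$. Put $\sy_b:=\sum_{\kappa\in Y_b(\mu)}[L_n[\kappa]]$ for $1\le b\le j$, and $\sy_0=\sy_{-1}:=0$. Then
\begin{equation}\label{Thetaclass}
[\Theta_b(\mu)]=\sy_b+2\sy_{b-1}+\sy_{b-2}+2[L_n[\mu]].
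\end{equation}

For $b=1$ this is Lemma~\ref{theta} (iv). For $b\ge2$ we list the ways to undo a capping at $b-1$. The two kinds of loops give $2\sy_{b-1}$ and $2[L_n[\mu]]$. Otherwise we have to pull down to the positions $b-1,b$ one of the curves of $\lambda'$ which bound the region containing these positions. One of these curves is the half arc ending at $b-2$ (if $b>2$); it gives $\sy_{b-2}$. The others are the next half arc, which exists by the assumption on $n$, and the outer arcs of the trees between $b$ and the end of that half arc; they give $\sy_b$.

\section{Main results}
We now state two results and deduce Theorem~\ref{main} from them. By (GS1) we may assume that {\em $x$ has maximal rank and $\lambda$ is core-free}.

\subsection{Stable dimensions}\label{stable}
Let $\last(\mu)$ be the largest end of a full arc of $\mu$, with $\last(\emptyset)=0$. Assume that $n\ge2\#\mu$ and $n\ge\last(\mu)-1$. Then the outermost half arc of $L_{n+2}[\mu]$ ends at $n+2$ and covers all full arcs, so $\DS_yL_{n+2}[\mu]=L_n[\mu]$ by (GS2). Lemma~\ref{pair} (i) gives
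$$\dim\DS_{x+y_z}L_{n+2}[\mu]=\dim\DS_xL_n[\mu]\qquad\text{for all }z.$$
Hence in this range $\dim\DS_xL_n[\mu]$ depends only on $\mu$ and $x_{red}$. We denote it by $\bd_x(\mu)$. By adding blocks $y_z$ we define $\bd_x(\mu)$ for all $x$ and $\mu$.

\subsection{}
\begin{prop}{onearc}
The differences $n_i-n_{i-1}$, $1\le i\le t$, are odd. If $j\ge1$ and $n_{i-1}\le j<n_i$, then
$$\bd_x(\{j\})=2\Bigl\lceil\tfrac12\min(j-n_{i-1},\,n_i-1-j)\Bigr\rceil.$$
\end{prop}

\subsection{}
\begin{thm}{pieri}
Let $\mu\ne\emptyset$, $1\le j<\min\mu$ and $n\ge2\#\mu+j+1$. The modules
$$\pr_0(L_n[\mu]\otimes L_n[j])\qquad\text{and}\qquad\bigoplus_{\kappa\in Y_j(\mu)}L_n[\kappa]$$
become isomorphic in the quotient of the bounded derived category by the thick tensor ideal generated by $V$. For each $x$ one has
$$\bd_x(\{j\})\,\bd_x(\mu)=\sum_{\kappa\in Y_j(\mu)}\bd_x(\kappa).$$
\end{thm}

These two statements are proved in Sections~\ref{seconearc} and~\ref{secpieri}.

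\subsection{Reduction of Theorem~\ref{main} to \ref{onearc} and \ref{pieri}}
For a core-free $\lambda$ let $\sm_x(\lambda)$ be the right-hand side of (\ref{formula}) if each wall is the end of a half arc of $\lambda$, and let $\sm_x(\lambda)=0$ otherwise. We have to show that $\dim\DS_xL(\lambda)=\sm_x(\lambda)$.

\subsubsection{The stable case}\label{stableformula}
Set $\kl_x(\mu):=0$ if some wall lies in the closed interval spanned by a full arc of $\mu$. Otherwise let $\kl_x(\mu)$ be the product of $\kl_x(\sT)$ over all trees of $\mu$, including those to the right of $n_t$. We claim that
\begin{equation}\label{stab}
\bd_x(\mu)=2^{\#\mu}\kl_x(\mu).
\end{equation}
For $\#\mu=1$ this is Proposition~\ref{onearc}. All members of $Y_j(\mu)$ have the same cardinality, and all of them except $\mu\cup\{j\}$ have minimum $j-1$. By induction on the cardinality and then on the minimum, it suffices to check that $\kl_x$ satisfies the numerical identity of Theorem~\ref{pieri}.

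Retain the notation of \ref{Theta}. The trees of $\mu$ outside $\sF$ give the same factor in all terms, so we discard them. If a wall lies in $[j+1,j+2|\sF|]$, all terms vanish. Otherwise choose $i$ with $n_{i-1}\le j\le j+2|\sF|<n_i$. Since $n_i-n_{i-1}$ is odd or infinite, we can write
$$j-n_{i-1}=2p+\epsilon,\qquad n_i-1-j-2|\sF|=2q+\epsilon,\qquad \epsilon\in\{0,1\}.$$
Then $\kl_x(\{j\})=\min(p,q+|\sF|)+\epsilon$ and $\kl_x(\mu)=\kl(\sF;p,q)$. In the notation of \ref{klrec}, the members of $Y_j(\mu)$ contribute $\kl((\sF);p-1+\epsilon,q-1+\epsilon)$ and the numbers $\kl(\sF^{(1)};p-1,q),\dots,\kl(\sF^{(k)};p-1,q)$. An argument is negative exactly when the corresponding member meets a wall or is omitted. So the required identity is Lemma~\ref{klid}. This proves (\ref{stab}).

Now let $n>\last(\mu)$ and $L(\lambda)=L_n[\mu]$. The arcs end at $1,\dots,n$, so a wall avoids the full arcs if and only if it is the end of a half arc. Assume that this holds for all walls. The number of half arcs ending to the right of $n_t$ is even, say $2g$, because $n-n_t$ is even. These half arcs cut the full arcs to the right of $n_t$ into forests $\sF_0,\dots,\sF_{2g-1}$. Put $p_i:=|\sF_0|+\dots+|\sF_{i-1}|+\lfloor i/2\rfloor$. By (\ref{hook}) the contribution of these forests to $\kl_x(\mu)$ is
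$$\prod_{i<2g}\frac{(p_i+|\sF_i|)!}{p_i!\,\sF_i!}=\frac{p_{2g}!}{p_2p_4\cdots p_{2g}\prod_i\sF_i!}.$$
One has $p_{2g}=\#\Out$, and $p_2,p_4,\dots,p_{2g}$ are the numbers $|\gamma|$ for the half arcs in $\Out$. Thus (\ref{stab}) proves the theorem for $n>\last(\mu)$.

\subsubsection{The case of reduced $x$}\label{redcase}
If $x$ is reduced and $n>0$, then $n$ is a wall. It remains to show that $\DS_xL_n[\mu]=0$ for $\last(\mu)\ge n$, that is, when there is a maximal full arc. We use induction on the sum of the elements of $\mu$. If $\last(\mu)$ is $n$ or $n+1$, the assertion follows from \ref{stable} and (\ref{stab}).

If $\last(\mu)\ge n+2$, there are at least two free positions to the left of $\last(\mu)$. Let $s$ be the last of them. Then $s+1\in\mu$; let $\lambda$ be the weight obtained by moving this $\times$ to $s$. The arc $\arc(s;s+1)$ is maximal in $\lambda$, so $\DS_xL(\lambda)=0$ by induction. Also $\DS_x\theta_s(\lambda)=0$, since $\DS_xV^*=0$. Hence $\DS_x$ kills the radical of $\theta_s(\lambda)$ modulo its socle.

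By Lemma~\ref{theta} (iii) this subquotient contains $L_n[\mu]$. It is multiplicity free, because a loop with both ends at $0$ would cross the ray to the left of $s$. By Lemma~\ref{theta} (ii) it is semisimple, so $\DS_xL_n[\mu]=0$.

\subsubsection{The general case}
The middle factor in (\ref{formula}) is the number of linear extensions of the forest poset $\Out$. The maximal elements of $\Out$ are the maximal full arcs and the outermost half arc, if it ends to the right of $n_t$. Sorting the linear extensions by their largest element and using (GS2), we get
\begin{equation}\label{mrec}
\sm_{x+y_z}(\lambda)=\sum_\nu[\DS_yL(\lambda):L(\nu)]\,\sm_x(\nu).
\end{equation}
On the other hand, Lemma~\ref{pair} (i) gives
\begin{equation}\label{drec}
\dim\DS_{x+y_z}L(\lambda)\le\sum_\nu[\DS_yL(\lambda):L(\nu)]\,\dim\DS_xL(\nu).
\end{equation}
By \ref{redcase} and induction on the number of blocks $y_z$, one has $\dim\DS_xL(\lambda)\le\sm_x(\lambda)$ for all $x$ and $\lambda$.

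Suppose that equality holds for $x+y$ and $L_{n+2}[\mu]$. Then (\ref{mrec}) and (\ref{drec}) force equality for $x$ and each composition factor of $\DS_yL_{n+2}[\mu]$, in particular for $L_n[\mu]$. By \ref{stableformula} equality holds once enough zeros have been added. This completes the reduction.\qed

\subsection{}
\begin{cor}{KW}
For each dominant integral weight $\lambda$ there exists $x$ of rank $\atyp\lambda$ with $\DS_xL(\lambda)\ne0$.
\end{cor}
\begin{proof}
Let $\nu\subset\lambda$ be the weight without arcs. If $\zero(\lambda)$ is even, take $x$ with $x^2=0$; it has no walls. Otherwise let $m=2g+1$ be the end of the innermost half arc of $\lambda/\nu$. Take $x$ of the required rank whose non-zero eigenvalues are the $m$th roots of unity. Then $e_i=0$ for $0<i<m$. For $1\le j\le m-2$ the row with index $\min(j,g)$ of the matrix defining $\tau_j$ is zero. So $m$ is the only wall, and Theorem~\ref{main} applies.
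\end{proof}

\section{Proof of Proposition~\ref{onearc}}\label{seconearc}

\subsection{Modules over $\fa$}\label{amod}
Let $\fa$ be the quotient of $\fq_2$ by its centre. Its even part is $\mathfrak{sl}_2$ with the standard basis $e,h,f$. Its odd part has the basis $\bar e,\bar h,\bar f,\bar I$. For $a,a'\in\mathfrak{sl}_2$ one has
$$[a,\bar a']=\overline{[a,a']},\qquad[\bar a,\bar a']=0,\qquad[\bar I,\bar a]=2a,\qquad[\bar I,a]=[\bar I,\bar I]=0.$$
By an {\em $\fa$-module of height $j$} we mean a graded superspace $\bA=\bigoplus_{b=0}^j\bA_b$ with operators $e,\bar e$ of degree $1$ (not defined on $\bA_j$), $f,\bar f$ of degree $-1$ and $h,\bar h,\bar I$ of degree $0$. We require the relations of $\fa$ to hold wherever they are defined, $h$ to act on $\bA_b$ by $2b$, and $\bar h,\bar I$ to vanish on $\bA_0$.

The basic example, truncated at any height, is
$$A=A(V):=\bigoplus_{b\ge0}S^bV\otimes S^bV^*.$$
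The quadratic $\fg$-invariants of the Weyl superalgebra give an action of $\End_\fg(V\otimes\CC^2)\cong\fq_2$ on $A$, as in queer Howe duality \cite{CW}. There are no normal ordering constants, since $\str 1=\str c=0$ on $V$. Here $e$ is the multiplication by the canonical element of $V\otimes V^*$, $f$ is a multiple of the contraction, and $\bar h\pm\bar I$ are multiples of the derivations which extend $c$ on $V$ and on $V^*$.

For any $\bA$ set $J_b=J_b(\bA):=\bA_b\cap\Ker f\cap\Ker\bar I$. Put $\partial_-:=\bar f$ on each $J_b$, put $\partial_+:=e$ on $J_0$, and put
$$\partial_+:=\frac1{2b+1}\Bigl(2b\,\bar e-e\bar h-\frac1{2b-1}e^2\bar f\Bigr)\quad\text{on }J_b,\ b\ge1.$$

\subsubsection{}
\begin{lem}{structure}
Let $\bA$ be an $\fa$-module of height $j$.
\begin{enumerate}
\item[(i)] For $b\ge1$ one has $\bA_b=\bigoplus_{k=1}^b(e^{b-k}J_k\oplus e^{b-k}\bar hJ_k)$, and both summands with index $k$ are isomorphic to $J_k$. The projection to $J_b$ is given by an element of $U(\fa)$ which depends only on $b$. In particular, the functors $J_b$ are exact.
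\item[(ii)] One has $\partial_\pm J_b\subset J_{b\pm1}$ and $\partial_\pm^2=0$. Moreover, $\partial_-\partial_+=0$ on $J_0$ and on $J_1$, and $\partial_-\partial_+=-\partial_+\partial_-$ on $J_b$ for $b\ge2$.
\item[(iii)] If the subspaces $S_b\subset J_b$ are stable under $\partial_\pm$, then
$$\langle S\rangle:=S_0\oplus\bigoplus_{1\le k\le b\le j}e^{b-k}(S_k\oplus\bar hS_k)$$
is a submodule of $\bA$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $Z_b:=\bA_b\cap\Ker\bar I$ for $b\ge1$. Since $[\bar I,\bar h]=4b$ on $\bA_b$, one has $Z_b=\bar I\bA_b$. The spaces $Z_b$ are stable under $e$ and $f$, and $fZ_1=\bar If\bA_1=0$. For $v\in J_k$ one has $fe^iv=-i(2k+i-1)e^{i-1}v$. By induction on $b$ this gives $Z_b=\bigoplus_{k=1}^be^{b-k}J_k$. The decomposition of $\bA_b$ follows from $\bar Ie^{b-k}\bar hv=4k\,e^{b-k}v$. The projection to $J_b$ is a polynomial in $ef$ multiplied by $\bar I\bar h$.

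(ii) Take $v\in J_b$, $b\ge1$, and put $w=\bar fv$. The relations give $w\in J_{b-1}$ and
\begin{gather*}
f\bar ev=-\bar hv,\qquad fe\bar hv=-2b\bar hv+2ew,\qquad fe^2w=-2(2b-1)ew,\\
\bar I\bar ev=2ev,\qquad\bar Ie\bar hv=4b\,ev,\qquad \bar Ie^2w=0,\\
\bar f\bar ev=-\bar ew,\qquad\bar fe\bar hv=-e\bar hw,\qquad\bar fe^2w=-2e\bar hw-2\bar ew.
\end{gather*}
The first two lines show that $\partial_+v\in J_{b+1}$. The third line gives
$$\partial_-\partial_+v=-\frac1{2b-1}\bigl((2b-2)\bar e-e\bar h\bigr)w.$$
This is $-\partial_+w$ for $b\ge2$ and $0$ for $b=1$. The case $b=0$ is immediate. Finally, $\bar f^2=0$, and $\bar e^2=0$ implies $\partial_+^2J_b\subset J_{b+2}\cap e\bA_{b+1}$, which is zero by (i).

(iii) The space $\langle S\rangle$ is stable under $e$ and $\bar I$. Since $2f=[\bar I,\bar f]$, it suffices to treat $\bar e,\bar h,\bar f$. Commuting them with the powers of $e$, we only need to apply them to $v$ and $\bar hv$ for $v\in S_b$. For $b=0$ use $2\bar ev=\bar hev$. For $b\ge1$ the definition of $\partial_+$ shows that $\bar ev\in\langle S\rangle$. Further, $\bar f\bar hv=-\bar h\partial_-v$ and
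\begin{equation}\label{ehv}
(2b+2)\,\bar e\bar hv=-(2b+1)\bar h\partial_+v-\frac1{2b-1}(e^2\bar h+4e\bar e)\partial_-v.
\end{equation}
Both vectors lie in $\langle S\rangle$.
\end{proof}

\subsection{The complex $\cC_j$}\label{complex}
Let $\bA$ be an $\fa$-module of height $j$. Define
$$\cC_j(\bA)^i:=\bigoplus_bJ_b(\bA),\qquad 0\le b\le j-|i|,\quad b\equiv j-i \pmod 2,\quad(b,i)\ne(0,0).$$
We call the terms $J_0$ of negative degree {\em sources} and those of positive degree {\em sinks}. There are $\lceil j/2\rceil$ of each. The differential $\partial$ is the sum of all maps $\partial_\pm$ between terms of consecutive degrees, except for the maps into sources and the maps out of sinks. We change the parity of the sources, so that $\partial$ is odd.

If $J_b$ with $b\ge2$ occurs in the degrees $i$ and $i+2$, then both $J_{b-1}$ and $J_{b+1}$ occur in degree $i+1$. Thus $\partial^2=0$ by Lemma~\ref{structure} (ii). The functor $\cC_j$ is exact.

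Assume that $J_0=L_n[\mu]$ and $J_b\cong\Theta_b(\mu)$ for $1\le b\le j$. For $b\ge1$ the term $J_b$ occurs $j-b+1$ times, in degrees congruent to $j-b$. Using (\ref{Thetaclass}) and the identities
$$\sum_{k\ge0}(k+1)(-u)^k=(1+u)^{-2},\qquad\sum_{k=0}^{j-1}(-1)^k(k+1)=(-1)^{j-1}\lceil j/2\rceil,$$
we obtain
\begin{equation}\label{eulerC}
\sum_i(-1)^i[\cC_j(\bA)^i]=\sy_j.
\end{equation}

\subsubsection{}
\begin{lem}{words}
Let $\mu,j,n$ be as in \ref{Theta} and let $1\le a\le j$. Apply to $L_n[\mu]$ the functors $F_0,\dots,F_{a-1}$ in some order, and then $E_0,\dots,E_{a-1}$ in some order. The result is a direct sum of modules $\Theta_b(\mu)$ with $b\le a$.
\end{lem}
\begin{proof}
By (T1) and (T2) the functors $F_s$ give zero unless they are applied in increasing order. In that case they give a direct sum of copies of the simple module with $>$ at $a$.

Now consider the functors $E_s$. Suppose that the unused indices are $p,\dots,q-1$ and that we have a direct sum of copies of the simple module with $>$ at $q$ and, if $p>0$, with $<$ at $p$. If $q-p\ge2$, then $E_p$ and $E_{q-1}$ lead to a situation of the same kind, while the other unused functors give zero. If $q=p+1$, the last functor gives a direct sum of copies of $\Theta_q(\mu)$.
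\end{proof}

\subsubsection{}
\begin{lem}{resolution}
Let $n\ge j+1$ and $J_b=J_b(A)$.
\begin{enumerate}
\item[(i)] The sequences $0\to J_0\to\dots\to J_j$ and $J_j\to\dots\to J_0\to0$, given by $\partial_+$ and $\partial_-$, are exact.
\item[(ii)] $\pr_0J_b\cong\Theta_b(\emptyset)$ for $1\le b\le j$.
\item[(iii)] The cohomology of $\cC_j(A)$ is $L_n[j]$, placed in degree zero.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The multiplication by $\bar e$ on $S(V\oplus V^*)$ is a tensor product of $2n$ Koszul complexes in one even and one odd variable. Its cohomology is spanned by the product of all odd variables, which lies in $A_n$. Since $e$ is not a zero divisor, $\bar A:=A/eA$ is $\bar e$-exact in degrees less than $n$.

The operators $\bar I$ and $\bar e$ anticommute on $\bar A$. The $\bar I$-cohomology of $A$ is $A_0$. So the $\bar I$-cohomology of $\bar A$ has the basis $1,\ \bar e\cdot1$ and is $\bar e$-exact. It is the kernel of the surjection $\bar I:Q\to\bar I\bar A$, where $Q:=\bar A/\bar I\bar A$. Hence $H^b(Q)\cong H^b(\bar I\bar A)$, and for $b<n$ the latter space is a quotient of $H^{b-1}(Q)$. By induction $Q$ is exact in degrees less than $n$.

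By Lemma~\ref{structure} (i), $\bar h$ identifies $J_b$ with $Q_b$ for $b\ge1$, and $J_0=Q_0$. By (\ref{ehv}), $\partial_+$ corresponds to a non-zero multiple of $\bar e$. The self-duality of $A_b$ exchanges $e,\bar e,\bar I$ with non-zero multiples of $f,\bar f,\bar I$, so the $\partial_-$-complex is dual to $Q$.

(ii) The module $S^bV$ is simple, with $\wt=\alpha_0+\dots+\alpha_{b-1}$. By Lemma~\ref{words}, $\pr_0J_b$ is a direct sum of modules $\Theta_k(\emptyset)$ with $k\le b$. It contains $\Theta_b(\emptyset)$, because the highest weight $(b,0,\dots,0,-b)$ of $A_b$ does not occur in $J_k$ for $k<b$. By Lemma~\ref{structure} (i) this accounts for $2j$ summands of $A_j$. By (\ref{Thetaclass}) each $\Theta_k(\emptyset)$ has two trivial composition factors. On the other hand, the algebra $A^{\mathfrak{gl}_n}$ is generated by two even and two odd elements of degree one, so $\dim A_j^{\mathfrak{gl}_n}\le4j$. Hence there are no further summands.

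(iii) First we check that $J_b=\pr_0J_b$. By the first fundamental theorem of invariant theory for $\fq_n$ (Sergeev duality, see \cite{CW}), the $\fg$-endomorphisms of $A_b$ are spanned by monomials in the operators of $\fa$. By Lemma~\ref{structure} (iii), an endomorphism of $J_b$ therefore maps each vector $v$ into the span of the vectors obtained from $v$ by the maps $\partial_\pm$. By Lemma~\ref{structure} (ii), the part of this span in $J_b$ is $\CC v+\CC\partial_+\partial_-v$, and $(\partial_+\partial_-)^2=0$. If $J_b$ had two non-zero blocks, take for $v$ the sum of two non-zero vectors of $\Ker\partial_+\partial_-$, one from each block; the projection to one of the blocks would not preserve $\CC v$. So $J_b$ lies in the principal block.

Filter $\cC_j(A)$ by $b+i$. The quotients are segments of the $\partial_-$-complex. If $b+i>0$, the segment begins in a non-positive degree and ends with a sink. If $b+i\le0$, it lies in negative degrees. By (i) there is no cohomology in positive degrees. The filtration by $b-i$ shows in the same way that there is none in negative degrees. It remains to apply (ii) and (\ref{eulerC}).
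\end{proof}

\subsection{A Hankel matrix}\label{hankelred}
Let $n\ge j+1$ and let $B$ be diagonal and invertible. For $b\ge1$ the module $J_b(A)$ is a direct summand of $V^{\otimes b}\otimes V^{*\otimes b}$. Let $\eta$ be the operator on $J_b(A)$ obtained by applying $\frac12x^{-1}$ to the first strand and projecting back. Then $[x,\eta]=1$ and $\eta$ commutes with $x^2$.

The sinks form a subcomplex of $\cC_j(A)$, the sources form a quotient, and $\DS_x$ kills the remaining subquotient. Hence $\DS_xL_n[j]$ is the sum of the kernel and the cokernel of a connecting map from the sources to the sinks. For a vector $v$ in a source put $w=\sum_{i\ge0}(-\eta\partial)^i\eta\partial v$, computed modulo the sinks. Then $(x+\partial)(v-w)$ lies in the sinks and is the image of $v$.

Each path of maps $\partial_\pm$ which starts at a source, ends at a sink and otherwise avoids $J_0$ stays in the range $b\le j-|i|$. Therefore the matrix entry from degree $-k$ to degree $k'$ is, up to a common sign, $a_{(k+k'-2)/2}$, where
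$$a_i:=\partial_-(\eta\partial)^{2i}\eta\,\partial_+(1)\in\CC$$
and the inner maps $\partial=\partial_++\partial_-$ are taken on $\bigoplus_{b\ge1}J_b(A)$. In the notation of \ref{hankel} we obtain
\begin{equation}\label{corank}
\dim\DS_xL_n[j]=2\corank\Han_j.
\end{equation}

The number $a_i$ is a linear combination of complete contractions of tensors, with coefficients independent of $n$ and $x$. Each contraction contains $2i+1$ copies of $x^{-1}$ and is, up to sign, a product of supertraces of the operators $x^{-k}$ and $cx^{-k}$ on $V$. The only non-zero ones are $\str(cx^{-k})=2\tr B^{-k}$ for odd $k$. Thus $a_i$ is a fixed symmetric function of degree $2i+1$, lying in the ring $\Gamma$ generated by the odd power sums and evaluated at $\zeta_1^{-1},\zeta_2^{-1},\dots$. Consequently $\det\Han_j\in\Gamma$ is homogeneous of degree $j(j+1)/2$.

\subsection{}
\begin{lem}{determinant}
The determinant of $\Han_j$ is a non-zero multiple of $\tau_j$.
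\end{lem}
\begin{proof}
The determinant is non-zero by (GS3) and (\ref{corank}). The Schur $P$-functions form a basis of $\Gamma$. In $j-1$ variables those with at least $j$ parts vanish and the others stay linearly independent. The only strict partition of $j(j+1)/2$ with at least $j$ parts is $(j,\dots,1)$. So it suffices to show that $\det\Han_j$ vanishes in $j-1$ variables, and we may assume that $j\ge2$. The block $y_1$ has the eigenvalues $\pm1$ and does not change the odd power sums. Hence we have to check that $\DS_{x+y_1}L_{j+1}[j]\ne0$ for each $x\in\fq_{j-1}$ with diagonal invertible $B$.

Let $n=j+1$ and let $\Delta$ be the kernel of $\partial_-$ on $J_j(A)=\Theta_j(\emptyset)$. By Lemma~\ref{resolution} and (\ref{Thetaclass}), the composition factors of $\Delta$ are $L_n[j]$, $\CC$ and $L_n[j-1]$. The last one is its socle; let $N$ be the quotient by the socle. The spaces $\DS_yJ_b(A)$ lie in degree zero, since $\DS_yV$ does. So the resolution $\Delta\to J_j\to\dots\to J_0$ shows that $\DS_y\Delta$ vanishes in negative degrees.

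By (GS2), $\DS_yL_n[j-1]$ lies in degree zero and has no trivial factors, while the negative part of $\DS_yL_n[j]$ is one copy of the trivial module. The negative part of $\DS_yN$ has only trivial factors and embeds into $\DS_yL_n[j-1]$, so it is zero. It follows that $L_n[j]$ is not a submodule of $N$. Thus we have an exact sequence
$$0\to\CC\to N\to L_n[j]\to0$$
whose connecting map for $\DS_y$ is non-zero; in other words, $\CC\to\DS_yN$ is zero. By Lemma~\ref{pair} (ii) the map $\CC\to\DS_{x+y_1}N$ is also zero. Hence $\DS_{x+y_1}L_n[j]\ne0$.
\end{proof}

To compute $\bd_x(\{j\})$ we may replace $x$ by $x_{red}+y_1+\dots+y_1$. Proposition~\ref{onearc} now follows from (\ref{corank}) and Lemmas~\ref{determinant} and~\ref{hankellem}.\qed

\section{Proof of Theorem~\ref{pieri}}\label{secpieri}
Set $M:=L_n[\mu]$, $\ell:=\#\mu$ and $r:=n-2\ell\ge j+1$. For a module $N$ in the principal block put
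$$\bA(N):=\bigoplus_{b=0}^j\pr_0(N\otimes A_b).$$
This is an $\fa$-module of height $j$. By Lemma~\ref{resolution}, the cohomology of $\cC_j(\bA(M))$ is $\pr_0(M\otimes L_n[j])$. We will construct a three-step filtration of $\bA(M)$ whose outer quotients are negligible, and then compute the middle quotient.

\subsection{Parabolic induction}
Write $V=U\oplus W$, where $U$ corresponds to the first $2\ell$ indices. Let $G=Q(n)$, let $P$ be the stabilizer of $W$ and let $K=Q(U)\times Q(W)$ be its Levi subgroup. For a $P$-module $Y$, the module $R^k\Ind_P^GY$ is the $k$th cohomology of the associated vector bundle on $G/P$. We use three standard properties, see \cite{PS}, \cite[\S4]{Br}.
\begin{enumerate}
\item[(I1)] $(R^k\Ind_P^GY)\otimes N\cong R^k\Ind_P^G(Y\otimes N)$ naturally in the $G$-module $N$.
\item[(I2)] If $Y$ is a simple $K$-module of highest weight $\lambda$, then $R^k\Ind_P^GY$ lies in the block $\wt\lambda$.
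\item[(I3)] As a $G_0$-equivariant sheaf, the bundle has a filtration whose quotients are the bundles on $G_0/P_0$ associated with $Y\otimes\Lambda^i(\fg/\mathfrak p)_{\bar1}^*$.
\end{enumerate}
Set $\sH:=R^{\ell r}\Ind_P^G$. Let $Z:=L_{2\ell}[\mu]$, viewed as a $K$-module with the trivial action of $Q(W)$, and let $H:=\sH(Z)$.

Put $\psi(\xi):=\sum_i\max(|\xi_i|-j-\frac12,0)$ and let $\psi_0$ be the value of $\psi$ on the highest weight of $M$. Let $\cS$ be the Serre subcategory of the $\fg$-modules all of whose weights satisfy $\psi<\psi_0$. The function $\psi$ is convex and $S_n$-invariant, so the Grothendieck group of $\cS$ is spanned by the $\cE(\pi)$ with $\psi(\pi)<\psi_0$. By \ref{euler}, {\em $\cS$ is stable under $E_s$ and $F_s$ for $s<j$}.

The modules $M$ and $L_n[\mu\cup\{a\}]$, $a\le j$, do not lie in $\cS$. The modules $L_n[\kappa]$ with $\kappa\in Y_j(\mu)$, $\kappa\ne\mu\cup\{j\}$, lie in $\cS$.

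\subsubsection{}
\begin{lem}{bott}
Consider the $Q(W)$-modules $N$ whose composition factors are among $\CC,L_r[1],\dots,L_r[j]$. Modulo $\cS$, the functor $N\mapsto\sH(Z\otimes N)$ is exact and sends $\CC$ to $M$ and $L_r[a]$ to $L_n[\mu\cup\{a\}]$.
\end{lem}
\begin{proof}
By (I3) and Bott's theorem, each $G_0$-highest weight of $R^k\Ind_P^G(Z\otimes N)$ has the form $\xi=w(\eta+\gamma+\rho)-\rho$. Here $\eta$ is a weight of $Z\otimes N$, $\gamma$ is a sum of distinct negative roots, $\rho$ is the Weyl vector of $\mathfrak{gl}_n$ and $w$ is a $(2\ell,r)$-shuffle of length $k$. Let $\varpi_{p,q}=(1^p,0,\dots,0,(-1)^q)$. Since $\gamma+\rho$ is a weight of the $\mathfrak{gl}_n$-module of highest weight $\rho$, one has
$$\langle\xi,\varpi_{p,q}\rangle-(p+q)(j+\tfrac12)\le\langle w\eta,\varpi_{p,q}\rangle-(p+q)(j+\tfrac12).$$
The maximum of the left-hand side over $p,q$ is $\psi(\xi)$.

The first $2\ell$ coordinates of $\eta$ form a weight of $Z$, the others lie in $[-j,j]$, and $\min\mu>j+\frac12$. So the right-hand side is at most $\psi_0$. Equality requires that $p=q=\ell$ and that $w$ send the first $2\ell$ indices to the first $\ell$ and the last $\ell$ indices. This shuffle has length $\ell r$. Thus $R^k\Ind_P^G(Z\otimes N)\in\cS$ for $k\ne\ell r$, which proves the exactness.

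It also follows that the eigenvalues of $\varpi:=\varpi_{\ell,\ell}$ on $\sH(Z\otimes N)$ are at most $2\sum\mu_i$, and that the composition factors outside $\cS$ are exactly those in which this bound is attained. By (I3) the Euler characteristic is
$$\sum_{w\in S_n/(S_{2\ell}\times S_r)}w\Bigl(\ch Z\cdot\ch N\prod_{i\le2\ell<k}\frac{u_i+u_k}{u_i-u_k}\Bigr),$$
where $u_1,\dots,u_n$ are the coordinates of the torus. Only the above shuffle contributes to the $\varpi$-degree $2\sum\mu_i$. Its contribution is $(-1)^{\ell r}\ch Z_{top}\cdot\ch N$, where $Z_{top}$ is the top eigenspace in $Z$. This eigenspace is a simple $\fq_\ell\times\fq_\ell$-module without odd automorphisms. So for simple $N$ the top eigenspace of $\sH(Z\otimes N)$ has the character of one simple $\fq_\ell\times\fq_r\times\fq_\ell$-module. Hence exactly one composition factor lies outside $\cS$, and it has the stated highest weight.
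\end{proof}

In particular, $M$ is a composition factor of $H$ and all other factors of $H$ lie in $\cS$.

\subsection{Colourings}
We call the indices in a word of translation functors its {\em labels}. If an integer is not a label, then on the Grothendieck group the functors with smaller labels commute with those with larger labels. By (T1), $F_s\CC=0$ for $s>0$ and $F_sZ=0$ for $s\le j$, where $F_sZ$ is formed for $Q(U)$. Hence a word of length $p\ge1$ in the functors $F_s$ has the following properties, and so does a word in the functors $E_s$.
\begin{enumerate}
\item[(L1)] If the word does not kill $\CC$, its labels fill an interval $\{0,\dots,s\}$ with $s<p$.
\item[(L2)] If the word does not kill $Z$ and has a label $s\le j$, then $s,s+1,\dots,j+1$ are all labels. In particular, each label is at least $j+2-p$.
\end{enumerate}

Let $V^{b,b}:=V^{\otimes b}\otimes V^{*\otimes b}$ with $b\le j$. A {\em colouring} $\kappa$ assigns the colour $U$ or $W$ to each of the $2b$ strands. As a $K$-module, $V^{b,b}=\bigoplus_\kappa V_\kappa$. We call $\kappa$ {\em balanced} if $V_\kappa$ has equally many factors $W$ and $W^*$. Let $\pr_0^K$ be the projection to the principal blocks of both $Q(U)$ and $Q(W)$. It kills $Z\otimes V_\kappa$ unless $\kappa$ is balanced.

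\subsubsection{}
\begin{lem}{separation}
If a composition factor of $Z\otimes V_\kappa$ has highest weight $(\lambda_U,\lambda_W)$ with $\wt\lambda_U+\wt\lambda_W=0$, then $\wt\lambda_U=\wt\lambda_W=0$.
\end{lem}
\begin{proof}
Write $\wt\lambda_U=-\wt\lambda_W=\sum_sg_s\alpha_s$ and let $a$ be the number of factors $W^*$. Compute the $W$-part by tensoring with $W^*$ first. By (L1), $g_s>0$ implies $s<a$.

Assume that such an $s$ exists, and compute the $U$-part by tensoring with $U$ first. Then $s$ is a label of the $F$-word, and by (L2) so are $a,\dots,j+1$. Since $g_a,\dots,g_{j+1}\le0$, these $j+2-a$ numbers are also labels of the $E$-word. But this word has length $b-a\le j-a$, a contradiction. The case $g_s<0$ is symmetric.
\end{proof}

\subsubsection{}
Give $W$ degree $1$, give $W^*$ degree $-1$, and give $U,U^*,Z$ degree $0$. The nilradical of $\mathfrak p$ raises the degree. For a $P$-subquotient $Y$ of $Z\otimes V^{b,b}$ consider the $P$-homomorphisms $Y\leftarrow Y^{\ge0}\to\pr_0^KY$. By Lemma~\ref{separation} and (I2), they induce a natural isomorphism $\pr_0\sH(Y)\cong\sH(\pr_0^KY)$. Together with (I1) this gives
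\begin{equation}\label{colour}
\pr_0(H\otimes V^{b,b})=\bigoplus_{\kappa\text{ balanced}}H_\kappa,\qquad H_\kappa:=\sH\bigl(\pr_0^K(Z\otimes V_\kappa)\bigr).
\end{equation}
This identification is compatible with all $\fg$-homomorphisms $V^{b,b}\to V^{b',b'}$ for $b,b'\le j$.

Let $X_k^K$ be the operators of \ref{JM} on $Z\otimes V_\kappa$ which are defined by the tensor $\Omega$ of $K$. We use the same notation for the induced operators on $H_\kappa$. Set $\htt\kappa:=\sum_k(2b+1-k)d_k$, where $d_k$ is the degree of the $k$th strand.

\subsubsection{}
\begin{lem}{triangular}
The operator $X_k-X_k^K$ maps $H_\kappa$ to the sum of the spaces $H_{\kappa'}$ with $\htt\kappa'>\htt\kappa$.
\end{lem}
\begin{proof}
Sections of the bundle are $P$-equivariant functions on $G$ with values in $Z\otimes V^{b,b}$. Write $\Omega=\sum a_i\otimes b_i$ as in \ref{JM} and let $R$ be the right regular action. Since $\Omega$ is invariant, the isomorphism (I1) turns $\Omega_k$ into the sheaf endomorphism
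$$-\sum_ib_i^{(k)}\bigl(R_{a_i}+a_i^{(\ge k)}\bigr),$$
where the superscripts indicate the strands acted upon.

If $a_i\in\mathfrak p$, then by equivariance $-R_{a_i}-a_i^{(\ge k)}$ is the action of $a_i$ on $Z$ and the first $k-1$ strands. The terms with $a_i$ in the Lie superalgebra of $K$ give $\Omega_k^K$. The terms with $a_i$ in the nilradical lower $d_k$ and raise the degree of an earlier strand, so they increase $\htt$.

If $a_i\notin\mathfrak p$, then $b_i$ raises $d_k$, so the terms containing $R_{a_i}$ or $a_i^{(>k)}$ increase $\htt$. The remaining terms $(b_ia_i)^{(k)}$ cancel in pairs, because $T_{0,E_{pq}}T_{E_{qp},0}$ and $T_{E_{pq},0}T_{0,E_{qp}}$ agree on $V$ and on $V^*$.

Thus $X_k$ preserves the filtration of the bundle by $\htt$ and acts as $X_k^K$ on the quotients. It remains to pass to cohomology and apply $\pr_0$.
\end{proof}

\subsection{Descent to $M$}
The module $H$ need not be semisimple, so we must show that (\ref{colour}) passes to its subquotients. Call an operator on $\pr_0(H\otimes V^{b,b})$ {\em admissible} if it preserves $\pr_0(N\otimes V^{b,b})$ for each submodule $N\subset H$. The operators $X_k$ are admissible.

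\subsubsection{}
\begin{lem}{descent}
The operators $(X_k^K)^2$ have disjoint joint spectra on different summands $H_\kappa$. The operators $X_k^K$ and the projections to $H_\kappa$ are admissible.
\end{lem}
\begin{proof}
For a submodule $N\subset H$, the joint generalized eigenspaces of the operators $X_k^2$ on $\pr_0(N\otimes V^{b,b})$ are the modules
$$E_{s_{2b}}\cdots E_{s_{b+1}}F_{s_b}\cdots F_{s_1}N,$$
where the two halves of $\mathbf s=(s_1,\dots,s_{2b})$ are rearrangements of each other. Define the colouring of $\mathbf s$ as follows: the $k$th strand has the colour $W$ if and only if all of $0,1,\dots,s_k$ occur in $\mathbf s$. Labels of different colours then differ by at least $2$.

Let $\kappa$ be balanced, with $a$ factors $W$. Consider a sequence of labels for the operators $X_k^K$ on $\pr_0^K(Z\otimes V_\kappa)$. By (L1) the labels of the strands of colour $W$ fill an initial interval of $\{0,\dots,a-1\}$. By (L2) the other labels are at least $j+2-(b-a)\ge a+2$. So the colouring of this sequence is $\kappa$. This proves the first assertion.

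Let $N_\kappa$ be the sum of the above eigenspaces over all $\mathbf s$ of colouring $\kappa$. By Lemma~\ref{triangular},
$$\bigoplus_{\htt\kappa\ge d}N_\kappa=\pr_0(N\otimes V^{b,b})\cap\bigoplus_{\htt\kappa\ge d}H_\kappa.$$
Now repeat the argument, tensoring with the strands in the opposite order. The modules $N_\kappa$ are replaced by $N_\kappa^{op}:=\bigoplus_{\mathbf s}F_{s_1}\cdots F_{s_b}E_{s_{b+1}}\cdots E_{s_{2b}}N$. The function $\htt$ is replaced by $\sum_kkd_k$, which equals $-\htt$ on balanced colourings. Hence
$$\bigoplus_{\htt\kappa<d}N_\kappa^{op}=\pr_0(N\otimes V^{b,b})\cap\bigoplus_{\htt\kappa<d}H_\kappa.$$

Functors of different colours commute on the Grothendieck group, so $\dim N_\kappa$ depends only on $[N]$ and $a$. The dual of $N_\kappa^{op}$ is $(N^*)_{\kappa'}$, where $\kappa'$ is $\kappa$ read backwards. Moreover, $[N^*]=[N]$, since the simple modules of the principal block are self-dual. Therefore $\dim N_\kappa^{op}=\dim N_\kappa$, and $\pr_0(N\otimes V^{b,b})$ is the direct sum of the two displayed subspaces.

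This means that the projections for the grading by $\htt$ are admissible. Then so are the operators $X_k^K$, which are the diagonal parts of the $X_k$. The projection to $H_\kappa$ is a polynomial in these operators.
\end{proof}

\subsubsection{The sign operator}
On $\pr_0^K(Z\otimes V_\kappa)$, the operators $X_k^K$ for the strands of colour $U$ have non-zero real eigenvalues. Let $\sigma$ be the sign of their product: it acts by $1$, respectively $-1$, on the generalized eigenspaces with positive, respectively negative, eigenvalue. The induced involution of (\ref{colour}) is admissible by Lemma~\ref{descent}.

The operator $\sigma$ involves only $Z$ and the strands of colour $U$, so we may study it on $\pr_0(Z\otimes U^{b,b})$. It has three properties.

First, $\sigma$ anticommutes with each $c_k$.

Second, $\sigma$ commutes with $S_b\times S_b$. Indeed, by (\ref{sergeev}) we can write $s_kX_k=X_{k+1}s_k+\beta+\beta'c_kc_{k+1}$. Then $s_kX_{k+1}=X_ks_k-\beta+\beta'c_kc_{k+1}$. As $X_{k+1}$ anticommutes with $c_kc_{k+1}$, the product $X_kX_{k+1}$ commutes with $s_k$.

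Third, $\sigma$ commutes with the insertion and the contraction of the middle pair $U\otimes U^*$. Indeed, if this pair occupies the strands $k$ and $k+1$, then $\Omega_k+\Omega_{k+1}$ and $c_k+c_{k+1}$ become zero after composing with either map. So $X_k$ and $X_{k+1}$ agree after composing with it, and the product of their signs is $1$. The other operators $X_i$ commute with both maps by naturality.

\subsubsection{Two commuting actions}\label{twoactions}
The balanced part of $A(V)$ is $A(W)\otimes A(U)$. By (\ref{colour}),
$$\bA(H)=\bigoplus_{a+b\le j}\bA_{a,b}(H),\qquad\bA_{a,b}(H)=\sH\bigl(\pr_0(Z\otimes A_b(U))\otimes A_a(W)\bigr).$$
Here we used that $A_a(W)$ lies in the principal block, see the proof of Lemma~\ref{resolution}. The action of $\fa$ is the sum of two supercommuting actions $\fa_W$ and $\fa_U$. The involution $\sigma$ commutes with $\fg$, with $\fa_W$ and with the even part of $\fa_U$. It anticommutes with the odd part of $\fa_U$, and $\sigma=1$ on $\bA_{a,0}(H)$.

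By Lemma~\ref{descent}, the bigrading and $\sigma$ preserve $\bA(N)$ for each submodule $N\subset H$. The even operators of $\fa_W$ and $\fa_U$ are recovered from those of $\fa$ by means of the bigrading, and the odd operators by means of $\sigma$. Hence {\em for each subquotient $N$ of $H$ the space $\bA(N)$ inherits the bigrading, the two actions and $\sigma$}.

\subsection{The filtration}\label{filtration}
Fix $a$ and view $\bA_{a,\bullet}(M)$ as an $\fa_U$-module of height $j-a$. Set
$$S_0:=0,\qquad S_b:=\{v\in J_b\mid\sigma v=(-1)^{b-1}v\}\quad(b\ge1).$$
All maps $\partial_\pm$ anticommute with $\sigma$, except for $\partial_+=e$ on $J_0$, which commutes with it. Since $\sigma=1$ on $J_0$, one has $\partial_-S_1=0$ and $\partial_+J_0\subset S_1$. By Lemma~\ref{structure} (iii), both $\langle S\rangle$ and $\langle S\rangle\oplus J_0$ are $\fa_U$-submodules.

Let $\bA'$ be the sum of the spaces $\langle S\rangle$ over all $a$, and let $\bB:=\bA_{\bullet,0}(M)$. These spaces are stable under $\fg$ and $\fa_W$. We obtain a filtration by $\fg\times\fa$-submodules
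$$0\subset\bA'\subset\bA'\oplus\bB\subset\bA(M).$$
Its middle quotient is $\bB$, on which $\fa$ acts through $\fa_W$.

The two outer quotients vanish in degree zero. By Lemma~\ref{structure} (i), their components of degree $i\ge1$ are direct summands of the $\fg$-module $M\otimes A_i$. Hence they lie in the tensor ideal generated by $V$ and are killed by $\DS_x$. Apply the exact functor $\cC_j$ and use \ref{dscomplex}. Both assertions of Theorem~\ref{pieri} are now consequences of the following lemma.

\subsection{}
\begin{lem}{middle}
The cohomology of $\cC_j(\bB)$ is $\bigoplus_{\kappa\in Y_j(\mu)}L_n[\kappa]$, placed in degree zero.
\end{lem}
\begin{proof}
Let $N$ be a subquotient of $H$. The module $S^aW$ has $\wt=\alpha_0+\dots+\alpha_{a-1}$. So $\bA_{a,0}(N)$ is a direct summand of the sum of those generalized eigenspaces of the operators $(X_k^K)^2$ for which both halves of the label sequence are rearrangements of $0,\dots,a-1$. By Lemmas~\ref{triangular} and~\ref{descent}, these eigenspaces are isomorphic to the corresponding eigenspaces of the operators $X_k^2$. The latter are obtained by applying to $N$ the words described in Lemma~\ref{words}.

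This has two consequences. First, $J_b(\bB)$ is a direct sum of modules $\Theta_k(\mu)$ for $b\ge1$. Second, $\bA_{a,0}(N)\in\cS$ if $N\in\cS$, so modulo $\cS$ one has
$$\bB\cong\bA_{\bullet,0}(H)=\sH(Z\otimes A(W)).$$
By Lemmas~\ref{bott} and~\ref{resolution} and formula (\ref{Thetaclass}), the class of $J_b(\bB)$ modulo $\cS$ is that of $\Theta_b(\mu)$. The classes of $\Theta_1(\mu),\dots,\Theta_j(\mu)$ are linearly independent modulo $\cS$. Therefore $J_b(\bB)\cong\Theta_b(\mu)$ for $1\le b\le j$, while $J_0(\bB)=M$.

The same two lemmas show that the cohomology of $\cC_j(\bB)$ in non-zero degrees lies in $\cS$. But the terms of non-zero degree are direct sums of $M$ and of modules $\Theta_b(\mu)$ with $b<j$, and these have no composition factors in $\cS$. So the cohomology is concentrated in degree zero, and its class is $\sy_j$ by (\ref{eulerC}).

The simple modules in $\sy_j$ occur once in $\Theta_j(\mu)$ and do not occur in the other terms. Hence the cohomology is a subquotient of $\Theta_j(\mu)$, and it is semisimple by Lemma~\ref{theta} (ii).
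\end{proof}

\section{Appendix}

\subsection{$\DS$-functor for complexes}\label{dscomplex}
Let $C$ be a bounded complex of $\fg$-modules with an odd differential $\partial$. Define $\DS_xC$ as the cohomology of $x+\partial$ on the kernel of $x^2$ in $C$. Short exact sequences give long exact sequences. So, for a finite filtration, $\dim\DS_xC$ is at most the sum of the dimensions for the quotients, and equality holds if $\DS_x$ kills all quotients but one. In particular, $\DS_xC=0$ if $C$ is exact or if $\DS_x$ kills all terms of $C$, and $\DS_x$ turns quasi-isomorphisms into isomorphisms.

\subsubsection{}
\begin{lem}{pair}
Let $N$ be a module over $\fq_2\times\fq_{n-2}$, let $x\in(\fq_{n-2})_{\bar1}$ have semisimple square and let $z\in\CC$.
\begin{enumerate}
\item[(i)] $\dim\DS_{x+y_z}N\le\dim\DS_x\DS_yN$, with equality if $\DS_yN$ lies in one degree.
\item[(ii)] Let $\CC\subset N$ be a trivial submodule. Assume that $\DS_yN$ vanishes in negative degrees and that $\CC\to\DS_yN$ is zero. Then $\CC\to\DS_{x+y_z}N$ is zero.
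\end{enumerate}
\end{lem}
\begin{proof}
Let $y^-=T_{0,E_{21}}$ and let $I$ be the identity matrix of $\fq_2$. One has $(x+y_z)^2=x^2+zI$ and $[x+y_z,y^-]=I$. So we may replace $N$ by the common kernel of $I$ and $x^2$. This is a complex with respect to $y$, graded as in (GS2), and $y^-$ is an operator of degree $-1$ which anticommutes with $y$.

Let $N_{\le k}$ be the sum of the components of degree less than $k$ and of the kernel of $y$ in degree $k$. Then $y^-N_{\le k}\subset N_{\le k-1}$. Thus $x+y_z$ preserves this filtration and acts on the quotients as $x+y$. The $k$th quotient is quasi-isomorphic to the component of degree $k$ in $\DS_yN$. This proves (i).

Under the assumptions of (ii), the projection of $N_{\le0}$ to the component of degree zero in $\DS_yN$ induces an isomorphism on the cohomology of $x+y_z$. The submodule $\CC$ lies in the kernel of this projection, which proves (ii).
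\end{proof}

\subsection{Hankel matrices}\label{hankel}
Given numbers $a_0,a_1,\dots$, define a functional on $\CC[u]$ by $\cL(u^{2i})=a_i$ and $\cL(u^{2i+1})=0$. Let $\Han_j$ be the Gram matrix of the form $(g,g')\mapsto\cL(gg')$ on the span of $u^{j-1},u^{j-3},\dots$, and put $\det\Han_0=1$. The following lemma belongs to the classical theory of Hankel forms; we include the short proof.

\subsubsection{}
\begin{lem}{hankellem}
Let $n_1<\dots<n_t$ be all the integers $j\ge1$ with $\det\Han_{j-1}\det\Han_j\ne0$, and put $n_0=0$, $n_{t+1}=\infty$. Then $n_i-n_{i-1}$ is odd for $1\le i\le t$, and for $n_{i-1}\le j<n_i$ one has
$$\corank\Han_j=\Bigl\lceil\tfrac12\min(j-n_{i-1},\,n_i-1-j)\Bigr\rceil.$$
\end{lem}
\begin{proof}
The form on the space $\CC[u]_{<j}$ of polynomials of degree less than $j$ is $\Han_j\oplus\Han_{j-1}$. It is non-degenerate for $j=m:=n_{i-1}$. Let $g$ be the monic polynomial of degree $m$ orthogonal to $\CC[u]_{<m}$; it has the parity of $m$. The least $k$ with $\cL(gu^k)\ne0$ therefore has the form $m+2d$, where $0\le d\le\infty$.

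For $j=m+j'$ with $0\le j'\le2d+1$, the space $\CC[u]_{<j}$ is the orthogonal sum of $\CC[u]_{<m}$ and $g\,\CC[u]_{<j'}$. The number $\cL(g^2u^k)$ is zero for $k<2d$ and non-zero for $k=2d$. Hence the kernel of the form has the basis $gu^k$, $0\le k<\min(j',2d+1-j')$. In particular, $n_i=m+2d+1$. The kernel of $\Han_j$ corresponds to $k\equiv j'-1\pmod 2$, and the formula follows.
\end{proof}

\subsection{A recursion for the numbers $\kl$}\label{klrec}
Let $(\sF)$ be the tree obtained by drawing one arc over a forest $\sF$. The definition in \ref{kldef} gives
\begin{align*}
\kl(\sF\sG;p,q)&=\kl(\sF;p,q+|\sG|)\,\kl(\sG;p+|\sF|,q),\\
\kl((\sF);p,q)&=\sum_{i\ge0}\kl(\sF;p-i,q-i).
\end{align*}
Let $\sF!$ be the product, over all arcs of $\sF$, of the number of arcs equal to or lying below the given one. By induction these formulae imply
\begin{equation}\label{hook}
\kl(\sF;p,\infty)=\frac{(p+|\sF|)!}{p!\,\sF!}.
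\end{equation}
For $\sF=\sT_1\cdots\sT_k$ with $\sT_i=(\sG_i)$ set
$$\sF^{(i)}:=\bigl((\sT_1\cdots\sT_{i-1})\,\sG_i\bigr)\,\sT_{i+1}\cdots\sT_k.$$
In the situation of \ref{Theta}, this is the forest which occupies the positions $j-1,\dots,j+2|\sF|$ in the diagram of $(\mu\setminus\{a_i\})\cup\{j-1,j\}$.

\subsubsection{}
\begin{lem}{klid}
For $p,q\ge0$ and $\epsilon\in\{0,1\}$ one has
\begin{multline*}
\bigl(\min(p,q+|\sF|)+\epsilon\bigr)\kl(\sF;p,q)\\
=\kl((\sF);p-1+\epsilon,q-1+\epsilon)+\sum_{i=1}^k\kl(\sF^{(i)};p-1,q).
\end{multline*}
\end{lem}
\begin{proof}
When $\epsilon$ changes from $0$ to $1$, both sides increase by $\kl(\sF;p,q)$. So let $\epsilon=0$ and use induction on $k$. For $k=0$ both sides equal $\min(p,q)$.

For $k>0$ write $\sF=\sG\sT_k$. Take the identity for $\sG$ with the parameters $p$, $q+|\sT_k|$ and multiply it by $\kl(\sT_k;p+|\sG|,q)$. This gives the left-hand side and the terms with $i<k$. It remains to check that
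\begin{multline*}
\kl((\sG);p-1,q+|\sT_k|-1)\,\kl(\sT_k;p+|\sG|,q)\\
=\kl((\sF);p-1,q-1)+\kl(\sF^{(k)};p-1,q).
\end{multline*}
Put $u_i=\kl(\sG;p-1-i,q+|\sT_k|-1-i)$ and $v_i=\kl(\sG_k;p+|\sG|-i,q-i)$ for $i\ge0$. By the two formulae at the beginning of \ref{klrec}, the three terms are $\sum_{i,i'}u_iv_{i'}$, $\sum_{i<i'}u_iv_{i'}$ and $\sum_{i\ge i'}u_iv_{i'}$ respectively.
\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[Br]{Br} J.~Brundan, {\em Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$}, Adv. Math. {\bf 182} (2004), 28--77.

\bibitem[BD]{BD} J.~Brundan, N.~Davidson, {\em Type A blocks of super category $\mathcal O$}, J. Algebra {\bf 473} (2017), 447--480; {\em Type C blocks of super category $\mathcal O$}, Math. Z. {\bf 293} (2019), 867--901.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage, B.~Webster, {\em The degenerate Heisenberg category and its Grothendieck ring}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023).

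\bibitem[BSt]{BSt} J.~Brundan, C.~Stroppel, {\em Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}, Transform. Groups {\bf 15} (2010), 1--45.

\bibitem[Ch]{Ch} S.-J.~Cheng, {\em Supercharacters of queer Lie superalgebras}, J. Math. Phys. {\bf 58} (2017), 061701.

\bibitem[CW]{CW} S.-J.~Cheng, W.~Wang, {\em Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics {\bf 144}, Amer. Math. Soc., 2012.

\bibitem[DS]{DS} M.~Duflo, V.~Serganova, {\em On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[EAS]{EAS} I.~Entova-Aizenbud, V.~Serganova, {\em Duflo--Serganova functor and superdimension formula for the periplectic Lie superalgebra}, arXiv:1910.02294.

\bibitem[Ga]{Ga} F.~R.~Gantmacher, {\em The theory of matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem[G]{G} M.~Gorelik, {\em Bipartite extension graphs and the Duflo--Serganova functor}, arXiv:2010.12817.

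\bibitem[GH]{GH} M.~Gorelik, T.~Heidersdorf, {\em Semisimplicity of the $\DS$ functor for the orthosymplectic Lie superalgebra}, Adv. Math. {\bf 394} (2022), 108012.

\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, {\em The Duflo--Serganova functor, vingt ans apr\`es}, J. Indian Inst. Sci. {\bf 102} (2022), 961--1000.

\bibitem[GS]{GS} M.~Gorelik, A.~Sherman, {\em On the Duflo--Serganova functor for the queer Lie superalgebra}, Adv. Math. {\bf 441} (2024), 109552. Numbering refers to the April 2022 version of arXiv:2204.05048.

\bibitem[HW]{HW} T.~Heidersdorf, R.~Weissauer, {\em Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. {\bf 270} (2021).

\bibitem[HKS]{HKS} D.~Hill, J.~Kujawa, J.~Sussan, {\em Degenerate affine Hecke--Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. {\bf 268} (2011), 1091--1158.

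\bibitem[LS]{LS} A.~Lascoux, M.-P.~Sch\"utzenberger, {\em Polyn\^omes de Kazhdan et Lusztig pour les grassmanniennes}, Ast\'erisque {\bf 87--88} (1981), 249--266.

\bibitem[M]{M} I.~G.~Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[PS]{PS} I.~Penkov, V.~Serganova, {\em Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$}, J. Math. Sci. {\bf 84} (1997), 1382--1412.

\bibitem[S]{S} V.~Serganova, {\em On the superdimension of an irreducible representation of a basic classical Lie superalgebra}, in: Supersymmetry in mathematics and physics, Lecture Notes in Math. {\bf 2027}, Springer, 2011, 253--273.

\end{thebibliography}
\end{document}
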